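# A short proof of the product formula for Seiberg–Witten invariants of glued manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the constraints on the Seiberg–Witten invariants of a connected sum of two 4-manifolds along a surface. The product formula comes from one linear homotopy between the monopole maps of two closed manifolds. We use no Floer homology, no moduli spaces over manifolds with cylindrical ends, and no gluing theorem for solutions.

## 1. Statement of results

Let $\bar X_1,\bar X_2$ be closed connected oriented smooth 4-manifolds with $b_1=0$ and with $b^+>1$ odd. Let $\Sigma_i\subset\bar X_i$ be copies of a closed connected oriented surface $\Sigma$ of genus $g\ge1$, each non-torsion and of self-intersection zero. Write $X_i$ for the complement of an open tubular neighbourhood of $\Sigma_i$. Gluing $X_1$ to $X_2$ along $Y=\Sigma\times S^1$ gives $X=\bar X_1\#_\Sigma\bar X_2$. For $g\ge2$ we orient $\Sigma_2$ to match $\Sigma_1$ under the gluing (see Section 3).

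Restriction identifies $H^2(\bar X_i;\mathbb Z)/\mathbb Z[\Sigma_i]$ with the group of classes on $X_i$ whose restriction to $Y$ is a multiple of $PD[S^1]$. Let $G$ consist of the pairs $(\kappa_1,\kappa_2)$ of such classes with $\kappa_1\cdot\Sigma_1=\kappa_2\cdot\Sigma_2$. Let $\pi$ be the restriction map from $H^2(X;\mathbb Z)$ to $H^2(X_1;\mathbb Z)\oplus H^2(X_2;\mathbb Z)$. We prove the two main theorems of Muñoz [9].

**Theorem 1.** *Every basic class of $X$ belongs to $\pi^{-1}(G)$. Its restriction to $Y$ is $n\,PD[S^1]$, with $n$ even and $|n|\le 2g-2$.*

**Theorem 2.** *Let $g\ge2$, fix $n=2g-2$ or $n=2-2g$, and fix homology orientations of the $\bar X_i$. There is a homology orientation of $X$ such that, for all $(\kappa_1,\kappa_2)\in G$ with $\kappa_i\cdot\Sigma_i=n$,*
$$\sum_{\pi(L)=(\kappa_1,\kappa_2)}SW_X(L)=\Big(\sum_{L|_{X_1}=\kappa_1}SW_{\bar X_1}(L)\Big)\Big(\sum_{L|_{X_2}=\kappa_2}SW_{\bar X_2}(L)\Big).$$
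*Here $L$ runs over characteristic classes. Only classes of expected dimension zero contribute, so each factor on the right has at most one non-zero term.*

The simple type hypothesis of [9] is not needed. Orientations are left implicit in [9]; Remark 8 explains why they depend on $n$.

The argument in [9] rests on a pairing formula in Floer homology. Such a theory was later built in [2] and applied to this problem in [10]; see also [5, 6]. Morgan, Szabó and Taubes [8, Theorem 3.1] proved the product formula under weaker assumptions on the Betti numbers. They establish exponential decay, construct and orient moduli spaces on manifolds with cylindrical ends, and glue those spaces. The proof below needs none of these steps. We show that solutions are close to one explicit solution in the middle of a long tube, and then compare two Leray–Schauder degrees.

Several ideas are borrowed. Theorem 1 is proved by the adjunction argument of Kronheimer and Mrowka [4]. Perturbation by a holomorphic 2-form is due to Witten [14]. It is used on this same tube in [8], and Lemmas 4 and 5 are versions of results there; see also [13]. Adjusting the perturbation to obtain an explicit solution follows Taubes [11]. Permuting three tubes by a path in $SO(3)$ is the device of Bauer [1], who used it for tubes over $S^3$, where the curvature is positive. What we add is a way to perform that rotation about an irreducible solution, with the estimates of Lemma 3 and Proposition 6.

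## 2. Seiberg–Witten invariants

Let $Z$ be a closed oriented Riemannian 4-manifold. Let $\mathfrak s$ be a $\mathrm{Spin}^{\mathbb C}$ structure with spinor bundles $W^\pm$ and determinant $L$. For a $\mathrm{Spin}^{\mathbb C}$ connection $A$, with curvature $F_A$ on $L$, and for $\Phi\in\Gamma(W^+)$, put
$$\mathrm{sw}(A,\Phi)=\big(D_A\Phi,\ \tfrac12\rho(F_A^+)-(\Phi\Phi^*)_0\big).$$
The perturbed equations are $\mathrm{sw}=\nu$, where $\nu$ has only a second component. The expected dimension is $d(\mathfrak s)=\frac14(L^2-2\chi_Z-3\sigma_Z)$. Unlabelled norms $\|\cdot\|$ are $L^2$ norms. With the conventions of [5], the Weitzenböck formula gives
$$\|\mathrm{sw}(A,\Phi)\|^2=\int_Z\Big(\tfrac14|F_A|^2+|\nabla_A\Phi|^2+\tfrac14\big(|\Phi|^2+\tfrac s2\big)^2-\tfrac{s^2}{16}\Big)+\pi^2L^2,\tag{1}$$
where $s$ is the scalar curvature. We use the following standard facts [7, 14].

**(a)** Suppose $Z$ is connected and $b^+>0$. For generic $\nu$ all the moduli spaces are compact, regular and free of reducibles, and only finitely many are non-empty. If $d(\mathfrak s)=0$, the invariant is the signed count of solutions. If $d(\mathfrak s)>0$, it is the integral of $\mu^{d(\mathfrak s)/2}$, or zero in odd dimension, where $\mu$ is the Chern class of the base point circle bundle. The invariant is constant along paths of perturbations with no reducible solutions, and depends only on the homology orientation when $b^+>1$. We write $SW_Z(L)$ for its sum over the structures with determinant $L$.

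**(b)** If $D_A\Phi=0$ near a maximum of $|\Phi|$, then that maximum is bounded in terms of $s$ and $|\mathrm{sw}(A,\Phi)|$ at the point.

**(c)** On a compact Kähler surface with $K\cdot[\omega]>0$, the unperturbed equations for the canonical $\mathrm{Spin}^{\mathbb C}$ structure have one solution up to gauge. It is irreducible and regular [7, §7.3].

We also recall how signs are defined. Let $\mathcal D$ be a Fredholm operator of index zero with oriented determinant line. Transporting the orientation along segments gives a sign to every invertible compact perturbation of $\mathcal D$. For the monopole equations,
$$\mathcal D=(i\,d^*,\rho\, d^+)\oplus D_A.$$
The first summand is oriented by the homology orientation and the second by its complex structure. The sign of a regular solution is that of the linearisation of $\mathrm{sw}$, completed by the gauge fixing term $i\,d^*\dot a+\mathrm{Re}\langle i\Phi,\dot\Phi\rangle$.

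If $\mathcal K$ is a compact $C^1$ map, then $\mathcal D+\mathcal K$ has a degree on any bounded open set whose boundary contains no zeros. It is invariant under compact homotopies with no zeros on the boundary. When the zeros are non-degenerate, it is the sum of their signs. This is the Leray–Schauder degree [3, Chapter 2], after composing with the inverse of a finite rank perturbation of $\mathcal D$ of positive sign.

## 3. Splitting along $\Sigma\times S^1$

Since $\Sigma_i$ is non-torsion, its meridian is torsion in $H_1(X_i)$. Hence $b_1(X)=0$ and $b^+(X)=b^+(\bar X_1)+b^+(\bar X_2)+2g-1>1$.

*Proof of Theorem 1.* Give $\Sigma$ a metric of constant curvature $-k$, with $k=0$ or $1$, and area $v$. Thus $kv=2\pi(2g-2)$. Give $S^1=\mathbb R/\mathbb Z$, with coordinate $\theta$, length $r$. Insert a tube $[-T,T]\times Y$ into $X$, keeping the metric fixed elsewhere.

If $L$ is basic, the unperturbed equations have a solution for each $T$. By (1), the integral of $|F_A|^2-k^2$ over the tube is bounded above independently of $T$.

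Write $L|_Y=n\,PD[S^1]+[\gamma\wedge d\theta]$, with $\gamma$ harmonic on $\Sigma$. Harmonic forms minimise the $L^2$ norm in their class, so on each slice
$$\int_Y|F_A|^2\ge4\pi^2r\big(n^2/v+\|\gamma\|^2/r^2\big).$$
Letting $T\to\infty$ gives $n^2+v\|\gamma\|^2/r^2\le(2g-2)^2$. As $r$ is arbitrary, $\gamma=0$ and $|n|\le2g-2$. The group $H^2(Y;\mathbb Z)$ has no torsion, so these conclusions hold integrally. Finally $n\equiv\Sigma\cdot\Sigma=0 \pmod 2$. ∎

From now on $g\ge2$, the metric on $\Sigma$ is hyperbolic, and $r=1$. Every diffeomorphism of $Y$ is isotopic to a circle bundle map [12], and so extends over $\Sigma\times D^2$. After reparametrising the neighbourhood of $\Sigma_2$, we may therefore assume that the gluing is the standard one. Reversing the orientations of both $\Sigma$ and $S^1$ if necessary, we take $n=2-2g$.

Let $V_\pm$ be copies of $\Sigma\times D^2$. Fix metrics on $X_1,X_2,V_\pm$ with product collars of length one, using product Kähler metrics on $V_\pm$. Joining these pieces by tubes $[-T,T]\times Y$ gives
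$$\bar X_1=X_1\cup V_+,\qquad \bar X_2=V_-\cup X_2,\qquad X=X_1\cup X_2,\qquad S=V_-\cup V_+=\Sigma\times S^2.$$
We shall compare
$$Z_0=\bar X_1\sqcup\bar X_2\sqcup S\qquad\text{and}\qquad Z_1=X\sqcup S\sqcup S.$$
The second is obtained from the first by cyclically permuting the three right-hand pieces.

Below, $Z$ is $Z_0$, $Z_1$ or one of their components. Let $t$ be the coordinate along the tubes and $N(c)\subset Z$ the set $|t|\le c$. The collars are $T\le|t|\le T+1$. Each component of $Z$ contains one tube, and
$$H^1(Z;\mathbb Z)\longrightarrow H^1(N(c);\mathbb Z)\quad\text{is injective.}\tag{2}$$

The infinite tube $\mathbb R\times Y=\Sigma\times(\mathbb C/i\mathbb Z)$ is Kähler, with coordinate $z=t+i\theta$ on the second factor. Its canonical structure $\mathfrak s_0$ is the only one with determinant $n\,PD[S^1]$. We consider only structures on $Z$ that are isomorphic to $\mathfrak s_0$ over $N(T+1)$. A choice of isomorphism is a *framing*.

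## 4. Seiberg–Witten equations on the tube

For $\mathfrak s_0$ we have $W^+=\Lambda^{0,0}\oplus\Lambda^{0,2}$. The Levi-Civita connection $A_0$ satisfies
$$D_{A_0}=\sqrt2(\bar\partial+\bar\partial^*),\qquad F_{A_0}=i\,\mathrm{vol}_\Sigma,\qquad \tfrac12\rho(F_{A_0}^+)=(1\,1^*)_0.$$
Write $A=A_0+a$ and $\Phi=\alpha+\beta$, so that $F_A=F_{A_0}+2\,da$.

Choose a holomorphic 1-form $\zeta\ne0$ on $\Sigma$ *with no non-zero real period*. There are only countably many periods, so this can be arranged by multiplying $\zeta$ by a complex number. Put
$$\eta=\zeta\wedge dz,\qquad\beta_0=\bar\eta,\qquad\Phi_0=1+\beta_0,\qquad p=(1\,1^*)_0-(\Phi_0\Phi_0^*)_0.$$
We shall scale $\zeta$ to be small, independently of $T$; in particular $|\beta_0|\le1$. Fix a cut-off function $\psi$ on $Z$, equal to $1$ on $N(T)$ and decreasing to $0$ in the collars. Set $\mathrm{sw}_p=\mathrm{sw}-(0,\psi p)$, with $\psi=1$ on the infinite tube.

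On the tube, the equation $\mathrm{sw}_p=0$ reads
$$\bar\partial_a\alpha+\bar\partial_a^*\beta=0,\qquad 2(da)^{0,2}=\bar\alpha\beta-\beta_0,\qquad 2i\Lambda\,da=1-|\alpha|^2+|\beta|^2-|\beta_0|^2.\tag{3}$$
The pair $(A_0,\Phi_0)$ is a solution. In terms of $u=(a,\Xi)$, where $\Xi=\Phi-\Phi_0$,
$$\mathrm{sw}_p(u)=(\text{a linear first order operator})\,u+\big(\rho(a)\Xi,\,-(\Xi\Xi^*)_0\big).\tag{4}$$

Let $M\ge2$ be a bound supplied by (b) for configurations with $|\mathrm{sw}_p|\le1$. It is independent of $T$, $\mathfrak s$ and $\zeta$. So are the constants $C$ in the next lemma. Define
$$b=\beta-\alpha\beta_0,\qquad e=|da|^2+|\nabla_A\alpha|^2+|\nabla_Ab|^2+|b|^2+(|\alpha|^2-1)^2.$$
The density $e$ is gauge invariant.

**Lemma 3.** *If $\zeta$ is small enough, the following hold for smooth configurations with $|\Phi|\le M$.*

1. *On $Z$, if $d(\mathfrak s)\ge0$, then $\int_{N(T)}e\le C(1+\|\mathrm{sw}_p\|^2)$.*
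2. *On $\mathbb R\times Y$, if $u$ has compact support, then $\int e\le C\|\mathrm{sw}_p\|^2$.*

*Proof.* We apply (1) to $(A,\Phi')$, where $\Phi'=\Phi-\psi\alpha\beta_0$. On the tube $\Phi'=\alpha+b$ and $s=-2$, so the integrand is $e'+\langle F_{A_0},da\rangle$, with
$$e'=|da|^2+|\nabla_A\Phi'|^2+\tfrac14(|\Phi'|^2-1)^2.$$
The term $\langle F_{A_0},da\rangle$ integrates to zero over each copy of $\Sigma$.

On such a copy, $b$ is a section of a line bundle with $i\Lambda F=-1+i\Lambda_\Sigma da$. The identity $\nabla^*\nabla=2\partial^*\partial-i\Lambda F$ gives
$$\int_\Sigma|\nabla_Ab|^2\ge\int_\Sigma(1-|da|)\,|b|^2.$$
As $|b|\le2M$, it follows that $\int_\Sigma|b|^2\le C\int_\Sigma e'$. Hence $\int_\Sigma e\le C\int_\Sigma e'$.

Since $D_{A_0}\beta_0=0$, the first component of $\mathrm{sw}_p(A,\Phi)-\mathrm{sw}(A,\Phi')$ on the tube is $\rho(\nabla_A\alpha)\beta_0$. The second is minus the trace-free part of
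$$(|\alpha|^2-1)(\Phi_0\Phi_0^*-1\,1^*)+(\alpha\beta_0)b^*+b(\alpha\beta_0)^*.$$
So the difference is at most $C|\beta_0|\sqrt e$ on the tube. On the collars it is at most $C|\beta_0|(1+|\nabla_A\Phi'|)$, and elsewhere it vanishes.

Off the tubes, the integrand of (1) is at least $|\nabla_A\Phi'|^2-C$. Also $L^2\ge2\chi_Z+3\sigma_Z$. Writing
$$I=\int_{N(T)}e+\int_{Z\setminus N(T)}|\nabla_A\Phi'|^2,$$
we obtain $I\le C(1+\|\mathrm{sw}_p\|^2)+C\sup|\beta_0|^2\,I$. For small $\zeta$ this proves the first claim.

For the second, close up a long segment of the tube to form $\Sigma\times T^2$. Then $L^2=0$ and there are no other pieces, so the same argument applies with no constant term. ∎

We need the usual local compactness. Suppose that $\Phi$ and $\mathrm{sw}_p$ are bounded in $C^0$, and $da$ in $L^2$, on a segment of the tube. In Coulomb gauge, with the harmonic part reduced modulo integral classes, $a$ is bounded in $L^2$. Interior estimates for $d^*+d^+$, and then for $D_{A_0}$, bound $(a,\Phi)$ in $L^8_1$ on any shorter segment. Recall that $L^8_1$ embeds compactly in $C^0$.

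**Lemma 4.** *A solution of (3) on $\mathbb R\times Y$ with $|\Phi|\le M$ and $\int e<\infty$ has $|\alpha|=1$ and $b=0$.*

*Proof.* We may work in a smooth gauge. By the local bounds, $|\alpha|$ is uniformly continuous, so $|\alpha|\to1$ at both ends. There we write $\alpha=|\alpha|e^{i\varphi}$, with $\varphi$ defined modulo $2\pi$. The form $a^\flat=a+i\,d\varphi$ is in $L^2$ on the ends, because $|\alpha||a^\flat|\le|\nabla_A\alpha|$.

Let $\chi_k(t)$ be cut-off functions equal to $1$ for $|t|\le k$ and to $0$ for $|t|\ge k+1$, with uniformly bounded derivatives. Apply $\bar\partial_a$ to the first equation in (3), pair with $\chi_k\beta$, and use the second equation. Since $\beta$ is bounded and $\bar\partial_a^*\beta=-\bar\partial_a\alpha$ is in $L^2$, this gives
$$\|\bar\partial_a^*\beta\|^2+2\|(da)^{0,2}\|^2=-\lim_k\int\chi_k\,da\wedge\eta=\lim_k\int d\chi_k\wedge(a^\flat-i\,d\varphi)\wedge\eta.$$
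The term in $a^\flat$ tends to zero. The term in $d\varphi$ is, up to sign, the difference of the values of $\int_\Sigma d\varphi\wedge\zeta$ at the two ends. This is $2\pi$ times a period of $\zeta$. The left side is real, so that period is zero.

Thus $(da)^{0,2}=0$, $\bar\partial_a\alpha=0$ and $\bar\alpha\beta=\beta_0$. The zero set of the holomorphic section $\alpha$ is empty or a compact complex curve. It lies in $\{\zeta=0\}\times(\mathbb C/i\mathbb Z)$, which contains no compact curve. So $\alpha$ has no zeros.

Put $y=\log|\alpha|^2$. The last equation of (3) becomes
$$d^*dy=1-\exp(y)+|\beta_0|^2\big(\exp(-y)-1\big).$$
The function $y$ tends to $0$ at both ends, and the equation excludes a positive maximum or a negative minimum. Hence $|\alpha|=1$ and $\beta=\alpha\beta_0$. ∎

**Lemma 5.** *For each $\epsilon>0$ there are $\tau>0$ and $T_0$ with the following property. Suppose that $T\ge T_0$ and $d(\mathfrak s)\ge0$. Then a smooth configuration on $Z$ with $|\Phi|\le M$, $|\mathrm{sw}_p|\le\tau$ and $\|\mathrm{sw}_p\|\le1$ satisfies*
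$$\big||\alpha|-1\big|+|b|\le\epsilon\quad\text{on }N(T/2).$$

*Proof.* Otherwise take counterexamples with $\tau\to0$ and $T\to\infty$. Translate so that the inequality fails at $t=0$. By Lemma 3 and local compactness, a subsequence converges up to gauge on compact subsets of $\mathbb R\times Y$, uniformly and weakly in $L^8_1$. The limit solves (3) and has $\int e<\infty$. This contradicts Lemma 4. ∎

We shall use perturbations with $|\nu|\le1/T$, so that $\|\nu\|\le CT^{-1/2}$. For large $T$, Lemma 5 applies to every solution of $\mathrm{sw}_p=\nu$ with $d(\mathfrak s)\ge0$.

## 5. Gluing theory

A framed structure on $Z_0$ or $Z_1$ is the same thing as a structure on each of the six pieces, framed on its collar. So the two manifolds have the same framed structures. Choose a representative $f$ of each isomorphism class, and a connection $A_f$ equal to $A_0$ on the tubes and collars. Write configurations as
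$$u=(a,\Xi)=(A-A_f,\ \Phi-\psi\Phi_0).$$
Over the tubes we regard $u$ as a triple of sections over a single tube, and $|u|$ as the norm of that triple.

Take $\ell$ large and $\delta<1/2$ small. Let $\lambda>0$ be a further small parameter. Choose smooth functions $m$ and $w$ on $Z_j$, depending only on $t$ on the tubes, such that:

- $0\le m\le1$, with $m=1$ on $N(\ell)$ and $m=0$ outside $N(\ell+1)$;
- $\lambda\le w\le1$, with $w=1$ on $N(\ell+2)$ and $w=\lambda$ outside $N(\ell+3)$.

When $\alpha$ is nowhere zero on $N(\ell+1)$ and has a continuous real argument $\varphi$ there, put
$$\Gamma=i\,d^*(wa)+m\varphi.$$
The equation $\Gamma=0$ is our gauge condition. The small weight $\lambda$ keeps the rest of the manifold from disturbing the gauge in the middle of the tubes.

Let $U_j$ be the set of $L^8_1$ configurations on $Z_j$ with $\sup_{N(\ell+1)}|u|<\delta$. On $\bar U_j$ we use the principal argument, and obtain a map
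$$\mathcal F_j=(\Gamma,\mathrm{sw}_p):\bar U_j\to L^8.$$
It is the sum of a compact map and the operator $\mathcal D_j=(i\,d^*w,\rho\,d^+)\oplus D_{A_f}$. We orient the determinant of $\mathcal D_j$ as in Section 2, by continuity in $w$.

The cyclic permutation matrix lies in $SO(3)$. Choose a path $R(t)$ in $SO(3)$ with $|R'|\le C/\ell$, equal to the identity for $t\le-\ell$ and to that matrix for $t\ge\ell$. Multiply by $R(t)$ on the tubes and leave sections unchanged on the six pieces. This defines a linear isomorphism $\Psi$ from forms and spinors on $Z_0$ to those on $Z_1$, and $\Psi U_0=U_1$. The operator $\Psi^{-1}\mathcal D_1\Psi-\mathcal D_0$ has order zero, so the two operators have the same index $d(f)$.

Set $E(u)=\Psi^{-1}\mathcal F_1(\Psi u)-\mathcal F_0(u)$. Outside $N(\ell)$ the map $\Psi$ only relabels, so $E$ vanishes there. On $N(\ell)$, by (4), both maps act on each member of a triple by the same linear operator, plus an algebraic term of size $O(|u|^2)$. Therefore $E$ involves no derivatives of $u$, and
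$$|E(u)|\le C(\ell^{-1}+\delta)|u|\qquad\text{for }u\in\bar U_0.\tag{5}$$
Given smooth perturbations $\nu_j$ on $Z_j$ with $|\nu_j|\le1/T$, our homotopy is
$$\mathcal F_0(u)+rE(u)=(1-r)\nu_0+r\Psi^{-1}\nu_1,\qquad0\le r\le1.\tag{6}$$

**Proposition 6.** *One can choose $\ell$ and $\delta$ so that the following holds for all large $T$. If $d(f)=0$ and $\lambda$ is small enough, depending on $f$ and $T$, then:*

1. *The solutions of (6) in $\bar U_0$ lie in $U_0$ and form a bounded set.*
2. *If a smooth solution of $\mathrm{sw}_p=\nu_j$ on $Z_j$ has a continuous argument $\varphi$ with $\Gamma=0$, then it lies in $U_j$ and $\varphi$ is the principal argument.*

*Proof.* In both cases $(\Gamma,\mathrm{sw}_p)=\nu+E'$ with $|\nu|\le C/T$, where $E'=-rE(u)$ in the first case and $E'=0$ in the second. Solutions of (6) are smooth by elliptic regularity.

We have $|\Phi|\le M$. In the first case this holds on $N(\ell+1)$ by the definition of $U_0$, and (b) applies to a maximum anywhere else. In the second case (b) applies everywhere.

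We fix $\epsilon\le1/2$ in Step 1, and then $\ell$ and $\delta$ in Step 2. By (5), shrinking $\delta$ further ensures $|E'|\le\tau/2$ and $\|E'\|\le1/2$, so that Lemma 5 applies for large $T$. The constants $C$ do not depend on $\epsilon,\ell,\delta,T,f$ or $\lambda$.

*Step 1. The configuration is small in the gauge $\alpha>0$.* By Lemma 5, $\varphi$ extends to $N(T/2)$. There put
$$u^\flat=(a^\flat,\Xi^\flat)=(a+i\,d\varphi,\ e^{-i\varphi}\Phi-\Phi_0),\qquad\text{so that }|\Xi^\flat|\le C\epsilon.$$
For any configuration with $\alpha$ real and at least $1/2$ we have $|\nabla_A\alpha|^2=|d\alpha|^2+\alpha^2|a|^2$, and hence $|u|^2\le Ce$. In particular, Lemma 3(1) gives $\|u^\flat\|\le C$.

Take a cut-off function $\chi(t)$ supported in $N(T/2)$, equal to $1$ on $N(T/4)$, with $|d\chi|\le C/T$. By (4),
$$|\mathrm{sw}_p(\chi u^\flat)|\le|\mathrm{sw}_p(u^\flat)|+CT^{-1}|u^\flat|+C\epsilon|\chi u^\flat|.$$
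Lemma 3(2) now gives
$$\|\chi u^\flat\|\le C\big(\|E'\|+T^{-1/2}+\epsilon\|\chi u^\flat\|\big).$$
Fix $\epsilon$ small enough to absorb the last term. For large $T$ we obtain
$$\|u^\flat\|_{N(\ell+3)}\le C(\|E'\|+T^{-1/2}).\tag{7}$$

*Step 2. The phase is small.* We first extend $\varphi$ from $N(\ell+3)$ to all of $Z_j$ so that $a^\flat=a+i\,d\varphi$ satisfies $\|a^\flat\|\le C_f$. Here $C_f$ may depend on $f$, $\ell$ and $T$, but not on $\lambda$ or on the solution.

The curvature equation bounds $\|da\|=\sqrt2\,\|d^+a\|$. So in the Hodge decomposition $a=a_1+h-i\,d\xi$, the coexact part $a_1$ is bounded in $L^2$. On $N(\ell+3)$ the harmonic part $h$ is cohomologous to the bounded form $a^\flat-a_1$, so $h$ is bounded by (2). Thus $d(\varphi-\xi)$ is bounded in $L^2(N(\ell+3))$. Each component contains one tube, so $\varphi-\xi$ extends to $Z_j$ with differential bounded in $L^2$. This gives the required extension.

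The gauge equation now reads
$$d^*(w\,d\varphi)+m\varphi=E'_\Gamma-i\,d^*(wa^\flat),$$
where the component $E'_\Gamma$ of $E'$ is supported in $N(\ell)$. Pairing with $\varphi$ and applying the Cauchy–Schwarz inequality gives
$$\int\big(w|d\varphi|^2+m\varphi^2\big)\le\|E'\|^2+\int w|a^\flat|^2\le\|E'\|^2+\|u^\flat\|^2_{N(\ell+3)}+\lambda C_f^2.\tag{8}$$
Take $\lambda\le1/(TC_f^2)$. Since $|u|\le C(|u^\flat|+|d\varphi|+|\varphi|)$, the estimates (5), (7) and (8) give
$$\|E'\|\le C(\ell^{-1}+\delta)\|u\|_{N(\ell)}\le C(\ell^{-1}+\delta)(\|E'\|+T^{-1/2}).$$
Fix $\ell$ and $\delta$ so that the last coefficient is at most $1/2$. Then $\|E'\|\le T^{-1/2}$. By (7), (8) and the Poincaré inequality, $u$, $\varphi$ and $d\varphi$ are $O(T^{-1/2})$ in $L^2(N(\ell+2))$, uniformly in $f$.

*Step 3. Uniform bounds.* On $N(\ell+2)$ we have $w=1$. There $d^+a$ is bounded in $C^0$, and $d^*a$ is bounded in $L^4$ because $\varphi$ is bounded in $L^2_1$. Interior estimates on successively shorter tubes bound, in turn:

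- $a$ in $L^4_1\subset L^8$;
- $\Phi$ in $L^8_1$, by the Dirac equation;
- $\varphi$ in $L^8_1$, since $|\alpha|\ge1/2$;
- $a$ in $L^8_1$.

So $(u,\varphi)$ is bounded in $L^8_1(N(\ell+1))$, independently of $T$ and $f$, and tends to zero in $L^2$. It therefore tends to zero uniformly on $N(\ell+1)$. For large $T$ we have $|u|<\delta$ and $|\varphi|<\pi$ there.

It remains to prove boundedness in (1), with $f$, $T$ and $\lambda$ fixed. The equations bound $(d^*(wa),d^+a)$ in $C^0$. The kernel of this elliptic operator is isomorphic to $H^1(Z_0;\mathbb R)$, and so by (2) it is controlled by the bound on $a|_{N(\ell)}$. Hence $a$ is bounded in $L^8_1$. The Dirac equation then bounds $\Phi$. ∎

Fix such a $T$ and generic $\nu_0,\nu_1$. For a solution of $\mathrm{sw}_p=\nu_j$ with $d(\mathfrak s)=0$, the section $\alpha$ does not vanish on $N(\ell+1)$. So there is exactly one homotopy class of framings in which $\alpha$ has a continuous argument, and the solution determines a framed structure $f$. Let $\#_j(f)$ be the signed number of gauge classes of solutions on $Z_j$ that determine $f$.

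**Proposition 7.** *We have $\#_0(f)=\pm\#_1(f)$, with a sign independent of $f$.*

*Proof.* A gauge class determining $f$ gives a configuration in the chosen representative of $f$. It is unique up to gauge transformations that are null-homotopic on the tubes. By (2), these have the form $e^{i\xi}$.

Such a transformation sends $(a,\varphi)$ to $(a-i\,d\xi,\varphi+\xi)$, and so adds $(d^*w\,d+m)\xi$ to $\Gamma$. This operator is invertible, so exactly one $\xi$ makes $\Gamma=0$. A different choice of $\varphi$ changes $\xi$ by a multiple of $2\pi$ on each component, and gives the same configuration. By Proposition 6(2), the classes counted by $\#_j(f)$ therefore correspond bijectively to the solutions of $\mathcal F_j=\nu_j$ in $U_j$.

This bijection preserves signs. To see this, join the linearisation of $\Gamma$ to the standard gauge fixing term by a segment. On infinitesimal gauge transformations each member of the segment acts as $d^*w'd+m'$, where $w'>0$, $m'\ge0$, and $m'$ is not identically zero on any component. These operators are invertible. As the solution is regular, the completed linearisation stays invertible along the segment.

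Hence $\#_j(f)$ is the degree of $\mathcal F_j-\nu_j$ on the intersection of $U_j$ with a large ball. By Proposition 6(1), the homotopy (6) shows that the two degrees agree, provided $\det\mathcal D_1$ is oriented by transport from $\det\mathcal D_0$ along the segment to $\Psi^{-1}\mathcal D_1\Psi$.

Every operator on that segment is the direct sum of a complex linear operator on spinors and an operator on forms. The latter depends on $f$ only through $w$, which varies in a convex set. So the transported orientation differs from the given one by a sign independent of $f$. ∎

*Proof of Theorem 2.* First let $Z$ be $X$ or $\bar X_i$, and let $d(\mathfrak s)>0$. By Lemma 5, the value of $\alpha$ at a base point in $N(T/2)$ is non-zero for every solution. It trivialises the base point bundle, so $\mu=0$ and the invariant vanishes. Only expected dimension zero therefore contributes. Adding $k[\Sigma_i]$ to $L$ changes the dimension by $kn/2$, which proves the last assertion of the theorem.

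Next consider $S=\Sigma\times S^2$. The structures that restrict to $\mathfrak s_0$ are the twists of the canonical one by $k[\Sigma]$. They have dimension $k(2-2g)$, so only the canonical one has dimension zero. We have
$$K\cdot[\omega]=(2g-2)\,\mathrm{Area}(S^2)-2\,\mathrm{Area}(\Sigma),$$
so $2\pi K\cdot[\omega]/\mathrm{Vol}(S)\to1$ as $T\to\infty$. A reducible solution with perturbation $r(\psi p+\nu)$, $0\le r\le1$, would give
$$2\pi K\cdot[\omega]=\Big|\int_SF_A\wedge\omega\Big|\le C\big(\sup|\beta_0|+T^{-1}\big)\mathrm{Vol}(S).$$
This is impossible for small $\zeta$ and large $T$. By (a) and (c), each copy of $S$ has signed count $\pm1$.

Finally, sum Proposition 7 over all $f$ with $d(f)=0$ whose determinant restricts to $\kappa_i$ on $X_i$ for $i=1,2$. Only finitely many terms are non-zero. A component of negative expected dimension carries no solutions, so each total is, up to a fixed sign, the product of the zero-dimensional counts on the three components.

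For $Z_0=\bar X_1\sqcup\bar X_2\sqcup S$ we obtain the right side of the formula. For $Z_1=X\sqcup S\sqcup S$ we obtain the left side. The two agree up to a sign independent of $(\kappa_1,\kappa_2)$, which we absorb into the homology orientation of $X$. ∎

**Remark 8.** Conjugation gives $SW_Z(-L)=(-1)^{(\chi_Z+\sigma_Z)/4}SW_Z(L)$. The exponent for $X$ exceeds the sum of the exponents for the $\bar X_i$ by $g-1$. So, unless all the sums vanish, the orientations in Theorem 2 for the two values of $n$ differ by $(-1)^{g-1}$.
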